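\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\ \ \ \fbox{}\medskip}

\begin{document}

\begin{center}
{\Large\bf The logistic free boundary problem in an arbitrary}\\[2mm]
{\Large\bf time-periodic environment: long time behavior and spreading rate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the diffusive logistic equation with a free boundary when the intrinsic growth rate is bounded and time-periodic, may change sign, and satisfies no condition at spatial infinity. Wang \cite{W} proved a spreading-vanishing dichotomy for growth rates comparable to $x^\rho$, $-2<\rho\le0$, and estimated the spreading speed for $\rho=0$. We classify the long time behavior for all growth rates. The dichotomy holds whenever the generalized principal eigenvalue is negative, and also whenever the growth rate is symmetric in time. In general it is false, and there is exactly one further alternative. A spreading solution always converges to the minimal positive periodic solution, which need not be the only one. We also prove one law for the free boundary that is valid in every environment. It always gives the order of the time needed to travel a given distance, and it is asymptotically exact whenever the spreading is sublinear. The rates $t^{2/(2-3\rho)}$, $t^{1/4}$ and $\ln t$ follow, with explicit constants.
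\end{quote}

\section{Introduction}

An invading species usually occupies a bounded range whose edge moves outwards. The habitat it meets changes with the seasons, and favorable stretches may be separated by long hostile ones. One wants to know whether the species establishes itself and how fast the edge moves. A standard model for these questions is
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-du_{xx}=a(t,x)u-b(t,x)u^2,\ \ &t>0,\ 0<x<h(t),\\[1mm]
B[u](t,0)=0,\ \ u(t,h(t))=0,&t\ge0,\\[1mm]
h'(t)=-\mu u_x(t,h(t)),&t\ge0,\\[1mm]
h(0)=h_0,\ \ u(0,x)=u_0(x),&0\le x\le h_0.
\end{array}\right.
\end{equation}
Here $u$ is the population density and $h(t)$ is the front. The constants $d,\mu,h_0$ are positive, and $B[u]=\alpha u-\beta u_x$ with $\alpha,\beta\ge0$, $\alpha+\beta=1$. The function $u_0\in C^2([0,h_0])$ is positive in $(0,h_0)$ and satisfies $B[u_0](0)=u_0(h_0)=0$. Our only standing hypothesis is
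\begin{quote}
{\bf(H)} $a,b\in(C^{\nu/2,\nu}\cap L^\infty)([0,\infty)\times[0,\infty))$ for some $\nu\in(0,1)$, both are $T$-periodic in $t$, $a$ is positive somewhere, and $0<b_1\le b\le b_2$.
\end{quote}

For constant coefficients, Du \& Lin \cite{DL} showed that the species either spreads or vanishes. Du, Guo \& Peng \cite{DGP} treated time-periodic coefficients with positive lower bounds, and Zhou \& Xiao \cite{ZX} and Wang \cite{W15} treated a sign-changing $a=a(x)$. Wang \cite{W} proved the dichotomy for (\ref{1.1}) under the following condition: for some $-2<\rho\le0$ and some positive continuous $T$-periodic functions $a_\infty,a^\infty,b_\infty,b^\infty$,
\begin{equation}\label{1.2}
a_\infty(t)-o(1)\le x^{-\rho}a(t,x)\le a^\infty(t)+o(1),\qquad b_\infty(t)-o(1)\le b(t,x)\le b^\infty(t)+o(1)
\end{equation}
as $x\to\infty$, uniformly in $t$. This condition makes the positive periodic solution on the half line unique, and the convergence proof in \cite{W} rests on that uniqueness. The spreading speed was estimated there only for $\rho=0$.

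Ding, Peng \& Wei \cite{DPW} added advection and obtained criteria and speed estimates under more general assumptions on the growth rate; see also \cite{CLW}. Exact positive speeds are known in space-time periodic media \cite{DDL}, and very precise results are available for coefficients independent of $x$ \cite{DM}. For autonomous self-adjoint KPP equations without a free boundary, Rossi \& Tough \cite{RT} recently proved that solutions with compactly supported data converge locally to the minimal positive steady state, or to zero if there is none. They also proved that the bounded positive steady state of the logistic equation is unique in dimensions up to six. The time-periodic problem is not self-adjoint.

The aim of this paper is to describe (\ref{1.1}) under {\bf(H)} alone. Let $h_\infty=\lim_{t\to\infty}h(t)$, and let $\lambda_\infty$ be the limit of the principal eigenvalues on $(0,\ell)$ as $\ell\to\infty$. We show that exactly one of the following happens:
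\begin{itemize}
\item[(i)] Vanishing: $h_\infty<\infty$ and $u\to0$ uniformly;
\item[(ii)] Spreading: $h_\infty=\infty$, $\lambda_\infty<0$, and $u$ converges locally uniformly to the minimal positive periodic solution on the half line;
\item[(iii)] Escape: $h_\infty=\infty$, $\lambda_\infty\ge0$, and $u\to0$ locally uniformly.
\end{itemize}
Thus (\ref{1.2}) can be replaced by $\lambda_\infty<0$, which is necessary for spreading. We prove that escape is impossible if $a$ is symmetric in time, in particular if $a=a(x)$, even in the critical case $\lambda_\infty=0$. We also show that escape does occur for some $a$, and that for some other $a$ the bounded positive periodic solution is not unique. Escape resembles the virtual spreading found for equations with advection \cite{GLZ,SLZ}, although (\ref{1.1}) has no advection term.

Our second main result concerns the front. Let $\sigma(\ell)$ be the mean slope at $x=\ell$ of the positive periodic solution on $(0,\ell)$ that vanishes at $\ell$. Whenever spreading occurs, we prove that
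\[
\int^{h(t)}\frac{{\rm d}\ell}{\sigma(\ell)}\ \ \mbox{is comparable to $t$, and equals $(\mu+o(1))t$ if $h(t)=o(t)$.}
\]
In particular we obtain the spreading rate in the range $-2<\rho<0$ that is not covered in \cite{W}. To our knowledge, neither this law nor these sublinear rates have been obtained before.

Section 2 collects known facts and some local estimates. Section 3 gives the long time behavior and the sharp criteria. Section 4 shows when the dichotomy holds and how it fails. Section 5 deals with the spreading rate, and Section 6 contains some remarks.

\section{Preliminaries}
We write $\cL w=w_t-dw_{xx}$ and $f(w)=aw-bw^2$. ``Periodic'' means $T$-periodic in $t$, and $\ol p$ denotes the mean of $p$ over a period. Functions such as $u$ are extended by zero outside their interval of definition, and differential inequalities are then understood in the weak sense. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on the data of (\ref{1.1}). We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

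Let $\lambda_1(\ell)$ be the principal eigenvalue of the periodic problem
\[
\cL\phi-a\phi=\lambda\phi\ \ \mbox{for}\ 0<x<\ell,\qquad B[\phi](t,0)=\phi(t,\ell)=0 .
\]
It is continuous, strictly decreasing, bounded below, and tends to $\infty$ as $\ell\to0$ (see \cite{Hess} and \cite[Proposition 3.1]{W}). Put $\lambda_\infty=\lim_{\ell\to\infty}\lambda_1(\ell)$. Let $h^*$ be the zero of $\lambda_1$ if $\lambda_\infty<0$, and let $h^*=\infty$ otherwise. We shall use the following results of \cite[Theorems 2.1, 4.1 and Lemmas 5.1, 5.3]{W}, none of which needs (\ref{1.2}).

\begin{prop}\label{p2.1}
Problem {\rm(\ref{1.1})} has a unique global classical solution, and $u$, $h'$ are positive and bounded for $t>0$. If $h_\infty<\infty$, then $h_\infty\le h^*$ and $\max_xu(t,x)\to0$. For every $H>0$, we have $h_\infty>H$ when $\mu$ is large.
\end{prop}

As usual (see \cite[Section 3]{DL}), $(u,h)$ is nondecreasing in $\mu$ and depends continuously on $\mu$ on bounded time intervals.

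We also use the periodic maximum principle \cite{Hess}: if $\cL-c$ has a positive periodic strict upper solution on a bounded interval, then its principal eigenvalue is positive, and every periodic $w$ with $\cL w\ge cw$ and nonnegative boundary data is nonnegative. Consequently, a nonnegative periodic lower solution $w_1$ of $\cL w=f(w)$ lies below any positive periodic upper solution $w_2$ that dominates it on the boundary (take $c=a-bw_1-bw_2$).

For $\ell>h^*$, the problem
\begin{equation}\label{2.1}
\cL U_\ell=f(U_\ell)\ \ \mbox{for}\ 0<x<\ell,\qquad B[U_\ell](t,0)=U_\ell(t,\ell)=0
\end{equation}
has a unique positive periodic solution, and it attracts in $C^1([0,\ell])$ all positive solutions of the corresponding initial-boundary value problem \cite[Theorem 28.1]{Hess}. By comparison, $U_\ell$ increases with $\ell$ and $U_\ell\le\|a\|_\infty/b_1$. So if $\lambda_\infty<0$, then $U:=\lim_{\ell\to\infty}U_\ell$ is the minimal positive periodic solution of
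\begin{equation}\label{2.2}
\cL U=f(U)\ \ \mbox{for}\ x>0,\qquad B[U](t,0)=0 .
\end{equation}
In this case we set
\[
\sigma(t,\ell)=-\partial_xU_\ell(t,\ell),\qquad \sigma(\ell)=\frac1T\int_0^T\sigma(t,\ell)\rd t,\qquad \Theta(\ell)=\int_{h^*+1}^\ell\frac{{\rm d}s}{\sigma(s)},
\]
and $\cM_\ell=\cL-(a-2bU_\ell)$. Since $\cM_\ell U_\ell=bU_\ell^2$, the operator $\cM_\ell$ satisfies the periodic maximum principle on $(0,\ell)$. We fix an integer $x_0\ge\max\{h^*,h_0\}+5$, a number $M\ge|a|+2b_2\|a\|_\infty/b_1$, and $k>0$ with $dk^2>M$.

Let $w>0$ be a periodic solution of $\cL w=cw$, or of the adjoint equation, with $c$ bounded. By periodicity, the Harnack inequality and interior estimates \cite{Lie} give
\begin{equation}\label{2.3}
w(t,x)+|w_x(t,x)|\le Ce^{C|x-y|}w(s,y)\qquad\mbox{for all}\ s,t.
\end{equation}
Here $C$ depends only on $d$, $T$, $\|c\|_\infty$ and a lower bound for the distance from $x,y$ to the ends of the interval.

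\begin{lem}\label{l2.1}
Let $\lambda_\infty<0$, $\ell\ge x_0-2$ and $0<\eta\le2$.

{\rm(i)} $\sigma(t,\ell)\asymp\sigma(\ell)\lesssim1$ and $U_\ell(t,\ell-\eta)\asymp\eta\sigma(\ell)$.

{\rm(ii)} For each $\ep>0$ there is $\delta\in(0,1]$, independent of $\ell$, such that $\sigma(t,\ell')\ge(1-\ep)\sigma(t,\ell)$ for $\ell\le\ell'\le\ell+\delta$. Hence $\sigma(\ell')\gtrsim\sigma(\ell)$ for $\ell\le\ell'\le\ell+2$, and $\sum_{x_0-1\le n\le L}1/\sigma(n)\lesssim\Theta(L)$.

{\rm(iii)} $U_\ell$ is locally Lipschitz in $\ell$. Its right derivative in $0<x<\ell$ is the positive periodic solution $P_\ell$ of
\[
\cM_\ell P_\ell=0,\qquad B[P_\ell](t,0)=0,\qquad P_\ell(t,\ell)=\sigma(t,\ell).
\]
For $\ell-2\le y\le\ell-1$ we have $\sigma(\ell)\lesssim P_\ell(t,\ell-\eta)\lesssim\sigma(\ell)+\eta P_\ell(0,y)$.
\end{lem}

\pf Put $\eta=\ell-x$ and $\eta_0=\min\{1,\pi/(4k)\}$. In the strip $0<\eta<\eta_0$, and for any $|c|\le M$, the functions $\cos k\eta$ and $\sin k\eta$ are strict upper solutions of $\cL w=cw$, while $\sinh k\eta$ and $\sinh k(\eta_0-\eta)$ are lower solutions.

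(i) Compare $U_\ell$ with multiples of $\sin k\eta$ and $\sinh k\eta$. Together with (\ref{2.3}), this gives $U_\ell(t,\ell-\eta)\asymp\eta U_\ell(0,\ell-1)$ for $0<\eta\le2$, and (i) follows.

(ii) By (i) and the boundary $L^p$ estimates, $U_\ell(t,\ell-\eta)=\eta\sigma(t,\ell)(1+O(\eta^{1/2}))$ uniformly in $t$ and $\ell$. Insert this in the inequality $U_\ell\le U_{\ell'}$ at $x=\ell-\sqrt\delta$. We get $\sigma(t,\ell')\ge(1-C\delta^{1/4})\sigma(t,\ell)$.

(iii) By uniqueness and the Schauder estimates, $U_\ell(t,\ell y)$ is continuous in $\ell$ with values in $C^1$. For $\ell'>\ell$, the quotient $Q=(U_{\ell'}-U_\ell)/(\ell'-\ell)$ satisfies $\cL Q=(a-bU_\ell-bU_{\ell'})Q$ in $(0,\ell)$. Its boundary value $Q(t,\ell)$ is bounded and tends to $\sigma(t,\ell)$ as $\ell'\downarrow\ell$. Since $\cM_\ell Q\le0$, the maximum principle bounds $Q$ locally uniformly in $\ell$, and then $Q\to P_\ell$. The last assertion follows from (\ref{2.3}) and comparison in the strip, from below with a multiple of $\sinh k(\eta_0-\eta)$ and from above with a combination of $\cos k\eta$ and $\sin k\eta$.\eop

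\begin{lem}\label{l2.2}
Let $g$ and $V\ge0$ be locally Lipschitz for $t\ge t_0$, with $\cL V\le f(V)$, $B[V](t,0)=0$, and $V=0$ for $x\ge g(t)$. Suppose that for every $t>t_0$,
\[
\limsup_{s\uparrow t}\frac{g(t)-g(s)}{t-s}<\mu\liminf_{x\uparrow g(t)}\frac{V(t,x)}{g(t)-x}.
\]
If $g(t_0)<h(t_0)$ and $V(t_0,\cdot)\le u(t_0,\cdot)$, then $g<h$ and $V\le u$ for all $t\ge t_0$.
\end{lem}

\pf The weak maximum principle gives $V\le u$ as long as $g<h$. At a first time $t_1$ with $g(t_1)=h(t_1)$, the number $h'(t_1)$ would be at most the left side of the displayed inequality. By the Stefan condition it would also be at least the right side.\eop

\section{Long time behavior of the solution and sharp criteria}

We first bound the excess of $u$ over $U_\ell$, uniformly in $\ell$. The summation in the proof is the classical argument that a strict positive upper solution bounds the Green function; see \cite{Pin}.

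\begin{lem}\label{l3.1}
Let $\lambda_\infty<0$ and $\ell\ge x_0$. Let $E_\ell$ solve $\cM_\ell E_\ell=0$ in $(0,\ell)$, with the boundary conditions of {\rm(\ref{2.1})} and $E_\ell(0,\cdot)=u_0$. Then
\begin{equation}\label{3.1}
\sum_{n\ge0}E_\ell(t+nT,x)\lesssim U_\ell(t,x)\qquad\mbox{for}\ t\ge0 .
\end{equation}
As long as $h(t)<\ell$, the function $w=U_\ell+E_\ell-u$ is nonnegative and satisfies
\begin{equation}\label{3.2}
\cM_\ell w=b(U_\ell-u)^2+\frac d\mu h'(t)\,\delta_{\{x=h(t)\}}\qquad\mbox{in}\ 0<x<\ell .
\end{equation}
\end{lem}

\pf The zero extension of $u$ satisfies $\cL u=f(u)-\frac d\mu h'\delta_{\{x=h(t)\}}$. This gives (\ref{3.2}), and $w\ge0$ follows from the maximum principle.

Let $F$ solve $\cL F+MF=b_1U_{x_0}^2$ in $(0,x_0)$, with the boundary conditions of (\ref{2.1}) and $F(0,\cdot)=0$. By the Hopf lemma, $F(T,\cdot)\ge cu_0$ for some $c>0$. Let $\Pi$ be the period map of $\cM_\ell$. Since $\cM_\ell U_\ell\ge b_1U_{x_0}^2$, comparison gives
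\[
U_\ell(0,\cdot)-\Pi U_\ell(0,\cdot)\ge F(T,\cdot)\ge cu_0 .
\]
Apply $\Pi^n$ and sum over $n$ to get $\sum_n\Pi^nu_0\le c^{-1}U_\ell(0,\cdot)$. This is (\ref{3.1}) at $t=0$. It persists for $t>0$ because $\cM_\ell U_\ell\ge0$.\eop

Next put $\lambda^*=\max\{\lambda_\infty,0\}$. There are positive periodic functions $\phi,\phi^*$ on $(0,h^*)$ with
\begin{equation}\label{3.3}
\cL\phi=(a+\lambda^*)\phi,\qquad-\phi^*_t-d\phi^*_{xx}=(a+\lambda^*)\phi^*,\qquad B[\phi](t,0)=B[\phi^*](t,0)=0 .
\end{equation}
If $h^*<\infty$, take the principal eigenfunction and its adjoint. If $h^*=\infty$, normalize those on $(0,\ell)$ at the point $(0,1)$ and let $\ell\to\infty$ along a subsequence. Compactness comes from (\ref{2.3}) and, on $[0,1]$, from comparison with the eigenfunctions on $(0,2)$.

Let $m(t)=\int_0^{h(t)}u\phi^*\rd x$. As long as $h(t)<h^*$, integration by parts gives
\begin{equation}\label{3.4}
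m'(t)=-\frac d\mu h'(t)\phi^*(t,h(t))-\int_0^{h(t)}(\lambda^*+bu)u\phi^*\rd x .
\end{equation}

\begin{theo}\label{th3.1}
Assume only {\bf(H)}. Exactly one of the following holds:
\begin{itemize}
\item[{\rm(i)}] Vanishing: $h_\infty<\infty$, $h_\infty\le h^*$ and $\max_xu(t,x)\to0$;
\item[{\rm(ii)}] Spreading: $h_\infty=\infty$, $\lambda_\infty<0$, and $u(t+nT,x)\to U(t,x)$ as $n\to\infty$, uniformly on $[0,T]\times[0,L]$ for every $L>0$, where $U$ is the minimal positive periodic solution of {\rm(\ref{2.2})};
\item[{\rm(iii)}] Escape: $h_\infty=\infty$, $\lambda_\infty\ge0$, and $u(t,\cdot)\to0$ uniformly on $[0,L]$ for every $L>0$.
\end{itemize}
In particular, the spreading-vanishing dichotomy holds whenever $\lambda_\infty<0$.
\end{theo}

\pf By Proposition \ref{p2.1} we may assume $h_\infty=\infty$. Parabolic estimates then show that, for each $L$, $u$ is uniformly continuous on $[t_L,\infty)\times[0,L]$ for some $t_L$.

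If $\lambda_\infty\ge0$, then (\ref{3.4}) gives $\int_0^\infty\!\int u^2\phi^*\rd x\rd t<\infty$, and (iii) follows.

Let $\lambda_\infty<0$ and $\ell>h^*$. Once $h(t)>\ell$, the function $u$ lies above a positive solution of the initial-boundary value problem on $(0,\ell)$. Hence $\liminf_nu(t+nT,x)\ge U_\ell(t,x)$, and we may let $\ell\to\infty$. For the opposite bound, fix $t$ and $N$ and take $\ell>\max\{x_0,h(t+NT)\}$. Lemma \ref{l3.1} and $U_\ell\le U$ give
\[
\sum_{n=0}^N(u-U)_+(t+nT,x)\le\sum_{n=0}^NE_\ell(t+nT,x)\lesssim U(t,x),
\]
with a constant independent of $N$. So $(u-U)_+(t+nT,x)\to0$. The convergence is locally uniform by uniform continuity.\eop

\begin{theo}\label{th3.2}
{\rm(i)} Let $\lambda_\infty<0$. If $h_0\ge h^*$, spreading occurs for all $\mu>0$. If $h_0<h^*$, there is $\mu^*\in(0,\infty)$ such that vanishing occurs for $\mu\le\mu^*$ and spreading occurs for $\mu>\mu^*$.

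{\rm(ii)} Let $\lambda_\infty\ge0$. There is $\mu^*\in(0,\infty]$ such that vanishing occurs for $\mu<\mu^*$ and escape occurs for $\mu\ge\mu^*$.
\end{theo}

\pf By (\ref{3.4}), we have $h_\infty<h^*$ if, for some $t_1\ge0$,
\begin{equation}\label{3.5}
h(t_1)<h^*\quad\mbox{and}\quad m(t_1)<\frac d\mu\int_{h(t_1)}^{h^*}\min_t\phi^*(t,x)\rd x .
\end{equation}
When $h_0<h^*$, this holds with $t_1=0$ for all small $\mu$.

(i) Spreading occurs exactly when $h(t)>h^*$ for some $t$. This is an open condition on $\mu$, it is preserved when $\mu$ increases, and it holds for large $\mu$ by Proposition \ref{p2.1}.

(ii) If vanishing occurs, then $m(t)\to0$, so (\ref{3.5}) holds for large $t_1$. Hence the set of $\mu$ for which vanishing occurs is open. By monotonicity in $\mu$, it is an interval $(0,\mu^*)$.\eop

The thresholds for $h_\infty<\infty$ in part (i) are those of \cite[Theorem 5.1]{W}. The new point in that case is the convergence of $u$ without (\ref{1.2}).

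\section{Validity and failure of the spreading-vanishing dichotomy}

We now decide whether escape can happen. It is excluded by the following symmetry condition:
\begin{quote}
{\bf(S)} There is $t_0$ such that $a(t,x)-a(2t_0-t,x)$ does not depend on $x$.
\end{quote}
For example, {\bf(S)} holds for $a=a_0(x)+a_1(x)\cos(2\pi t/T)+a_2(t)$.

\begin{theo}\label{th4.1}
If escape occurs, then any positive periodic solutions $\phi,\phi^*$ of {\rm(\ref{3.3})} satisfy
\begin{equation}\label{4.1}
\int_0^\infty\phi^*(0,x)\rd x<\infty,\qquad\int_2^\ell\frac{{\rm d}x}{\phi(0,x)}=O(\ell)\quad\mbox{as}\ \ell\to\infty .
\end{equation}
Under {\bf(S)} escape never occurs. So the spreading-vanishing dichotomy then holds for all $b,d,\mu,h_0,u_0$, whatever the value of $\lambda_\infty$.
\end{theo}

\pf {\it Step 1.} Suppose that escape occurs. Integrating (\ref{3.4}) over $(t,\infty)$ and using (\ref{2.3}), we get
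\[
\phi^*(0,h(t))\lesssim\int_{h(t)}^\infty\phi^*(0,x)\rd x\lesssim m(t).
\]
This gives the first part of (\ref{4.1}). By the Cauchy--Schwarz inequality and (\ref{3.4}), $m^2\lesssim\int u^2\phi^*\rd x\lesssim-m'$. Hence $m(t)\lesssim1/(1+t)$. Since $\phi^*(0,x)\gtrsim e^{-Cx}$ for $x\ge h_0$ by (\ref{2.3}), it follows that
\begin{equation}\label{4.2}
\int_0^tm(s)\rd s\lesssim\ln(1+t)\lesssim h(t).
\end{equation}

{\it Step 2.} Since $\phi^*>0$ on $[1,\ell]$, the adjoint equation in (\ref{3.3}) has a positive periodic solution on $(1,\ell)$ with boundary values $0$ and $1$. Normalize it at $(0,2)$ and let $\ell\to\infty$. We obtain a positive periodic solution $\psi^*$ on $(1,\infty)$ with $\psi^*(t,1)=0$.

By the equations, $\int_0^T(\phi\psi^*_x-\psi^*\phi_x)\rd t$ does not depend on $x$, and it is positive at $x=1$. Hence (\ref{2.3}) gives $\phi(0,x)\psi^*(0,x)\gtrsim1$ for $x\ge2$.

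Let $\chi(x)\ge0$ be smooth, equal to $0$ for $x\le3/2$ and to $1$ for $x\ge2$. Once $h(t)\ge2$,
\[
\frac{\rm d}{{\rm d}t}\int u\chi\psi^*\rd x\le-\frac d\mu h'\psi^*(t,h)+d\int u(\chi''\psi^*+2\chi'\psi^*_x)\rd x\le-\frac d\mu h'\psi^*(t,h)+Cm(t).
\]
Integrating and using (\ref{4.2}), we find
\[
\int_2^{h(t)}\frac{{\rm d}x}{\phi(0,x)}\lesssim\int_2^{h(t)}\psi^*(0,x)\rd x\lesssim h(t).
\]
This proves (\ref{4.1}).

{\it Step 3.} Under {\bf(S)}, the function $p(t)=a(t,x)-a(2t_0-t,x)$ has mean zero. So we may take $\phi(t,x)=\phi^*(2t_0-t,x)\exp\int_0^tp$. Then $\phi\asymp\phi^*$ for $x\ge2$, and (\ref{4.1}) would give
\[
(\ell-2)^2\le\int_2^\ell\phi(0,x)\rd x\int_2^\ell\frac{{\rm d}x}{\phi(0,x)}=O(\ell),
\]
which is impossible.\eop

Without symmetry, a travelling pattern of favorable patches acts like a drift. For the related gap between principal eigenvalues in space-time periodic media, see Nadin \cite{Na}.

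\begin{theo}\label{th4.2}
Let $d,T,b$ and $B$ be given.

{\rm(i)} There is a smooth $a$ satisfying {\bf(H)}, with $\lambda_\infty>0$, such that for all $u_0,h_0$ escape occurs when $\mu$ is large. Moreover, $\liminf_{t\to\infty}h(t)/t>0$ and $\liminf_{t\to\infty}\max_xu(t,x)>0$ for such $\mu$.

{\rm(ii)} There is a smooth $a$ satisfying {\bf(H)}, with $\lambda_\infty<0$, such that {\rm(\ref{2.2})} has a bounded positive periodic solution different from $U$.
\end{theo}

\pf Let $\omega=2\pi/T$, $\theta=\pm1$, $\kappa>0$, and let $\chi$ be as in the previous proof. Define
\[
\Phi=\exp\big\{\chi(x)[\theta x+\kappa\cos(x-\theta\omega t)]\big\},\qquad a=\frac{\cL\Phi}\Phi-\frac\omega2 .
\]
Then $a$ is smooth, bounded and periodic. For $x\ge2$ put $\xi=x-\theta\omega t$. There we have $\Phi=e^{\omega t}\varphi(\xi)$ with $\varphi=e^{\theta\xi+\kappa\cos\xi}$, and $a=A(\xi)$ with $A$ $2\pi$-periodic. Moreover,
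\[
\mathcal A\varphi:=-d\varphi''-\theta\omega\varphi'-A\varphi=-\frac\omega2\varphi .
\]
The operator $\mathcal A$ is symmetric for the weight $e^{\theta\omega\xi/d}$. With $\zeta=\cos(\xi/2)$,
\[
\int_{-\pi}^\pi e^{\theta\omega\xi/d}\,\zeta\varphi\,\mathcal A(\zeta\varphi)\rd\xi=\int_{-\pi}^\pi e^{\theta\omega\xi/d}\varphi^2\Big(d\,\zeta'^2-\frac\omega2\zeta^2\Big)\rd\xi .
\]
As $\kappa\to\infty$, the weight on the right concentrates at $\xi=0$, where $\zeta=1$ and $\zeta'=0$. So we can fix $\kappa$ such that the integral is negative. Then $\mathcal A$ has a negative principal Dirichlet eigenvalue on $(-\pi,\pi)$, and in particular $A$ is positive somewhere. Let $z>0$ be the eigenfunction, extended by zero. For small $\eta>0$ and every integer $j$, the function $\eta z(x-\theta\omega t-2\pi j)$ is a lower solution of $\cL w=f(w)$ in $x>2$.

(i) Take $\theta=1$. Since $\cL\Phi-a\Phi=\frac\omega2\Phi$ and $B[\Phi](t,0)=\alpha\ge0$, we have $\lambda_\infty\ge\omega/2$. By Proposition \ref{p2.1}, there are $\mu_1$ and $n$ such that $h(nT)>3\pi$ when $\mu=\mu_1$. Fix a small $\eta$ with $u(nT,x)\ge\eta z(x-2\pi)$. Both inequalities persist for $\mu\ge\mu_1$. If also $\mu\eta|z'(\pi)|>\omega$, then Lemma \ref{l2.2} gives, for $t\ge nT$,
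\[
h(t)>3\pi+\omega(t-nT),\qquad u(t,x)\ge\eta z\big(x-2\pi-\omega(t-nT)\big).
\]
By Theorem \ref{th3.1}, escape occurs.

(ii) Take $\theta=-1$, and add to $a$ a smooth function of $x$ supported in $(0,2)$, so large that $\lambda_1(2)<0$. Comparison on $(2,\ell)$ gives $U_\ell\le C\Phi$ with $C$ independent of $\ell$. Hence $U\to0$ as $x\to\infty$.

Let $v$ solve $\cL v=f(v)$ on the half line, with $B[v](t,0)=0$ and $v(0,\cdot)\equiv\|a\|_\infty/b_1$. Then $v\ge U$, and $v(t+nT,x)$ decreases to a periodic solution $\widehat U$ of (\ref{2.2}). Take $\eta$ small, with $\eta\max z\le\min_tU(t,2)$. Comparison in $x>2$ gives $v\ge\eta z(x+\omega t-2\pi j)$ for all $j$. Therefore $\widehat U(0,2\pi i)\ge\eta z(0)$ for all integers $i\ge1$, and $\widehat U\ne U$.\eop

\section{Spreading rate of the free boundary}

Throughout this section we assume that spreading occurs. Let $\tau=h^{-1}$, so that $\tau(L)$ is the time at which the front reaches $L$. We first show that the front cannot move much faster than $\mu\sigma(h)$.

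\begin{lem}\label{l5.1}
There is $C$ such that, for $0<\delta\le1$ and $L\ge x_0$,
\[
(1-C\delta)\big(\Theta(L)-\Theta(x_0)\big)\le\mu\tau(L)+CL/\delta .
\]
\end{lem}

\pf Fix $\ell\ge x_0$, let $w$ be as in Lemma \ref{l3.1}, and put $\zeta(x)=\sinh k(x-\ell+2)$. We have $w\ge0$, $w(t,\ell)=0$, $\zeta(\ell-2)=0$ and $d\zeta''\ge M\zeta$ on $[\ell-2,\ell]$. So for $\tau(\ell-\delta)<t<\tau(\ell)$, equation (\ref{3.2}) gives
\[
\frac{\rm d}{{\rm d}t}\int_{\ell-2}^\ell w\zeta\rd x\ge\frac d\mu h'\zeta(h)-d\,\zeta(\ell)\big(\sigma(t,\ell)+|\partial_xE_\ell(t,\ell)|\big).
\]
By (\ref{3.1}) and Lemma \ref{l2.1}(i), we have $\int_0^\infty|\partial_xE_\ell(t,\ell)|\rd t\lesssim\sigma(\ell)$, and $w\lesssim\sigma(\ell)$ on $[\ell-2,\ell]$. Also $\zeta(\ell-\delta)\ge(1-C\delta)\zeta(\ell)$. Integration in $t$ therefore yields
\[
(1-C\delta)\,\delta\le\mu\sigma(\ell)\big(\tau(\ell)-\tau(\ell-\delta)+C\big).
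\]
Divide by $\sigma(\ell)$, integrate over $x_0<\ell<L$, and use $\int_{x_0}^L(\tau(\ell)-\tau(\ell-\delta))\rd\ell\le\delta\tau(L)$.\eop

The opposite bound is harder. The function $U_\ell$ can be very small in hostile regions, where the solution may adjust slowly. It can also grow abruptly with $\ell$ when a new favorable patch is reached. We shall use as a lower solution an average of the $U_s$, $s\le\ell$, with a heavy-tailed weight.

Let $J(r)=\pi^{-1}r^{-1/2}(1+r)^{-1}$ for $r>0$. This function is decreasing, has integral one, and satisfies $J(r/2)\le3J(r)$. Let $\psi$ be a positive principal eigenfunction on $(0,x_0)$, so small that
\[
\psi\le\tfrac12U_{x_0},\qquad\cL\psi-f(\psi)\le\tfrac12\lambda_1(x_0)\psi .
\]
For $0<x<\ell$ define
\[
r_\ell=U_\ell^2+\psi+J(\ell-x)\sigma(x){\bf1}_{\{x>x_0\}},\qquad D_\ell=P_\ell+\int_{x_0}^\ell J(\ell-s)P_s\rd s,\qquad R(\ell)=\sup_{t,\ 0<x<\ell}\frac{D_\ell}{r_\ell}.
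\]
Here $r_\ell$ measures by how much the average is a strict lower solution, and $D_\ell$ bounds its derivative in $\ell$. So $R(\ell)$ is the extra time we must allow per unit length. It is lower semicontinuous and locally bounded for $\ell\ge x_0+1$. The key estimate is that the total extra time is small compared with $\Theta$.

\begin{lem}\label{l5.2}
For all $K\ge1$ and $L\ge x_0+1$, with a constant independent of $K$ and $L$,
\[
\int_{x_0+1}^LR(\ell)\rd\ell\lesssim\frac{\Theta(L)}K+K^7L .
\]
\end{lem}

\pf For integers $n$ with $x_0-1\le n\le s-1$, put $v_n(s)=U_s(0,n)$ and $p_n(s)=P_s(0,n)$. Then $v_n'=p_n$ almost everywhere, and $\sigma(n)\lesssim v_n\lesssim1$ by Lemma \ref{l2.1}. Hence
\begin{equation}\label{5.1}
S(s):=\sum_{x_0-1\le n\le s-1}\frac{p_n}{v_n^2}\qquad\mbox{satisfies}\qquad\int_{x_0}^LS(s)\rd s\le\sum_{x_0-1\le n\le L}\frac1{v_n(n+1)}\lesssim\Theta(L).
\end{equation}

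{\it Step 1: We prove that}
\begin{equation}\label{5.2}
\frac{p_n}{v_n}\lesssim\frac{S(s)}{(s-n)^2}\qquad\mbox{for}\ x_0\le n\le s-2 .
\end{equation}
Let $N=\lfloor s\rfloor-1$ and $\gamma_i=\max_tP_s(t,i)/U_s(t,i)$. By (\ref{2.3}), $\gamma_i\asymp p_i/v_i$. For $n\le i<N$, the function $w=\gamma_{i+1}U_s-P_s$ satisfies $\cM_sw=\gamma_{i+1}bU_s^2$, so $w\ge0$ on $[0,i+1]$. On $[i-1,i+1]$ we then have $\cL w+Mw\gtrsim\gamma_{i+1}v_i^2$. Comparison with a multiple of $1-(x-i)^2$ gives $w(t,i)\gtrsim\gamma_{i+1}v_i^2$. Thus $\gamma_i\le(1-cv_i)\gamma_{i+1}$ for some $c>0$, that is,
\[
\frac{cv_i}{\gamma_i}\le\frac1{\gamma_i}-\frac1{\gamma_{i+1}} .
\]
Summing and using the Cauchy--Schwarz inequality,
\[
(N-n)^2\le\sum_{i=n}^{N-1}\frac{v_i}{\gamma_i}\ \sum_{i=n}^{N-1}\frac{\gamma_i}{v_i}\lesssim\frac{S(s)}{\gamma_n}.
\]
Since $s-n\le3(N-n)$, this is (\ref{5.2}).

{\it Step 2: We prove that $R_0(s):=\sup_{t,\ x_0<x<s}P_s/r_s$ satisfies}
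\begin{equation}\label{5.3}
\int_{x_0}^LR_0(s)\rd s\lesssim\frac{\Theta(L)}K+K^7L .
\end{equation}
First let $n\le x\le n+1$ with $x_0\le n\le s-2$. By (\ref{2.3}) and Lemma \ref{l2.1}(ii),
\[
\frac{P_s}{r_s}\lesssim\frac{p_n}{v_n^2+\sigma(n)(s-n)^{-3/2}} .
\]
We distinguish three cases.
\begin{itemize}
\item[(a)] If $v_n\ge K\sigma(n)$, the ratio is $\lesssim\sum_ip_iv_i^{-2}{\bf1}_{\{v_i\ge K\sigma(i)\}}$. The integral of this sum in $s$ is at most $\sum_{i\le L}1/(K\sigma(i))\lesssim\Theta(L)/K$.
\item[(b)] If $v_n<K\sigma(n)$ and $s-n\le K^4$, the ratio is $\lesssim K^6\sum_ip_i\sigma(i)^{-1}{\bf1}_{\{v_i<K\sigma(i)\}}$. Each term of the sum has integral at most $K$, so the total is $\lesssim K^7L$.
\item[(c)] If $v_n<K\sigma(n)$ and $s-n>K^4$, then by (\ref{5.2}) the ratio is $\lesssim K(s-n)^{3/2}p_n/v_n\lesssim S(s)/K$. By (\ref{5.1}), the integral is $\lesssim\Theta(L)/K$.
\end{itemize}
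It remains to consider $n<x<s$ with $n=\lfloor s\rfloor-1$. Put $\eta=s-x\in(0,2)$. By Lemma \ref{l2.1}, $v_n\asymp\sigma(s)$ and
\[
\frac{P_s}{r_s}\lesssim\frac{\eta p_n+v_n}{\eta^2v_n^2+\eta^{-1/2}\sigma(n)}\lesssim\frac{p_n}{\sigma(n)^{1/2}v_n}+\sigma(n)^{-4/5}.
\]
For the first term we bounded the denominator below by a multiple of $\eta v_n\sigma(n)^{1/2}$. For the second we bounded it below by $v_n^{2/5}\sigma(n)^{4/5}$, using $X+Y\ge X^{1/5}Y^{4/5}$, and used $v_n\lesssim1$. The integral over $n+1\le s<n+2$ is therefore
\[
\lesssim\sigma(n)^{-1/2}\ln\frac C{\sigma(n)}+\sigma(n)^{-4/5}\lesssim\sigma(n)^{-4/5}\le\frac1{K\sigma(n)}+K^4 .
\]
Summation over $n$ completes the proof of (\ref{5.3}).

{\it Step 3: The estimate of $R$.} First let $x\le x_0$, and write $p=p_{x_0-1}$. As in Step 1, $P_s\le\gamma_{x_0-1}U_s$ on $[0,x_0-1]$. By (\ref{2.3}) and Lemma \ref{l2.1}(iii), $P_s\lesssim p(s)$ on $[x_0-1,x_0]$. So $P_s\lesssim p(s)U$ on $[0,x_0]$ for all $s\ge x_0$. On that interval, $r_\ell\ge\psi+U_{x_0+1}^2\gtrsim U$ by the Hopf lemma. Hence
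\[
\frac{D_\ell}{r_\ell}\lesssim p(\ell)+\int_{x_0}^\ell J(\ell-s)p(s)\rd s .
\]
The right side is integrable on $(x_0,\infty)$, because $\int_{x_0}^\infty p\le\sup U$.

Now let $x_0<x<\ell$. Only $s>x$ contributes to the integral in $D_\ell$, and we split it at $s=(x+\ell)/2$. For $s\ge(x+\ell)/2$ we have $r_s\le3r_\ell$, so $P_s\le3R_0(s)r_\ell$. For $s\le(x+\ell)/2$ we have $J(\ell-s)\le3J(\ell-x)$, so this part of the integral is at most $3J(\ell-x)U_\ell$.

If $\ell-x\le1$, Lemma \ref{l2.1} gives $J(\ell-x)U_\ell\lesssim\sigma(\ell)\lesssim P_\ell$. If $\ell-x>1$, then with $n=\lfloor x\rfloor$,
\[
\frac{J(\ell-x)U_\ell}{r_\ell}\le\Big(\frac{J(\ell-x)}{\sigma(x)}\Big)^{1/2}\lesssim K+\frac{J(\ell-n)}{K\sigma(n)} .
\]
Altogether, for $x_0<x<\ell$,
\[
\frac{D_\ell}{r_\ell}\lesssim R_0(\ell)+\int_{x_0}^\ell J(\ell-s)R_0(s)\rd s+K+\frac1K\sum_{x_0\le n<\ell}\frac{J(\ell-n)}{\sigma(n)} .
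\]
Integrate in $\ell$, and use (\ref{5.3}), $\int J=1$ and Lemma \ref{l2.1}(ii).\eop

\begin{lem}\label{l5.3}
For each $\ep\in(0,1/4)$ there is $C_\ep$ such that, for all $K\ge1$ and $L\ge x_0+1$,
\[
\mu\tau(L)\le\frac{\Theta(L)}{(1-\ep)(1-4\ep)}+C_\ep\Big(\frac{\Theta(L)}K+K^7L\Big).
\]
\end{lem}

\pf {\it Step 1: A family of strict lower solutions.} For $\ell\ge y_0:=x_0+1$ put
\[
W_\ell=(1-2\ep)U_\ell+\ep\psi+\ep\int_0^\infty J(r)\,U_{\max\{\ell-r,\,x_0\}}\rd r .
\]
Then
\[
(1-2\ep)U_\ell\le W_\ell\le(1-\ep/2)U_\ell,\qquad\partial_\ell W_\ell\le D_\ell\quad\mbox{for a.e.}\ \ell .
\]
The function $W_\ell$ is the mean, with respect to a probability measure, of $\psi$ and the $U_s$. Since $f$ is quadratic, $f(W_\ell)$ exceeds the corresponding mean of $f$ by $b$ times the variance. The two atoms at $U_\ell$ and $\psi$ show that the variance is at least
\[
\ep(1-2\ep)(U_\ell-\psi)^2\ge\ep U_\ell^2/8 .
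\]
Moreover, $\cL U_s=f(U_s)-d\sigma(t,s)\delta_{\{x=s\}}$. After averaging, these point masses contribute $-\ep dJ(\ell-x)\sigma(t,x)$ for $x_0<x<\ell$. By the choice of $\psi$, there is therefore $c_\ep>0$, independent of $\ell$, such that
\begin{equation}\label{5.4}
\cL W_\ell-f(W_\ell)\le-c_\ep r_\ell\qquad\mbox{for}\ 0<x<\ell .
\end{equation}

{\it Step 2: The comparison.} Since $U_{y_0}$ is attracting in $C^1([0,y_0])$, there is $t_0$ with $h(t_0)>y_0$ and $u(t_0,\cdot)\ge(1-\ep/2)U_{y_0}(t_0,\cdot)\ge W_{y_0}(t_0,\cdot)$. Take $\delta$ from Lemma \ref{l2.1}(ii), and put $y_j=y_0+j\delta$ and $\mu'=(1-4\ep)\mu$. Let $\tau_*$ be an absolutely continuous (Carath\'eodory) solution of
\begin{equation}\label{5.5}
\tau_*'(\ell)=\frac{R(\ell)}{c_\ep}+\frac1{\mu'\sigma(\tau_*(\ell),y_j)}\quad\mbox{for}\ y_j<\ell\le y_{j+1},\qquad\tau_*(y_0)=t_0 .
\end{equation}
The right side is locally bounded and is bounded below by a positive constant. So $g=\tau_*^{-1}$ is Lipschitz on $[t_0,\infty)$. Put $V(t,x)=W_{g(t)}(t,x)$. Since $g'R(g)\le c_\ep$, inequality (\ref{5.4}) gives, for $0<x<g(t)$,
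\[
\cL V-f(V)\le-c_\ep r_g+g'D_g\le0 .
\]
As $V\ge0$, its zero extension is a lower solution as well. When $y_j<g(t)\le y_{j+1}$, the upper left derivative of $g$ is at most
\[
\mu'\sigma(t,y_j)\le\frac{\mu'}{1-\ep}\,\sigma(t,g(t))<\mu(1-2\ep)\sigma(t,g(t)).
\]
Since $V\ge(1-2\ep)U_g$, Lemma \ref{l2.2} applies. It gives $g<h$, that is, $\tau(L)\le\tau_*(L)$.

{\it Step 3: The estimate of $\tau_*$.} Let $y_j<\ell\le y_{j+1}$. Multiply (\ref{5.5}) by $\mu'\sigma(\tau_*,y_j)$ and integrate over $(y_j,\ell)$. By periodicity and Lemma \ref{l2.1}(i),
\[
\mu'\sigma(y_j)\big(\tau_*(\ell)-\tau_*(y_j)-T\big)\le\mu'\int_{\tau_*(y_j)}^{\tau_*(\ell)}\sigma(t,y_j)\rd t\le\delta+C_\ep\sigma(y_j)\int_{y_j}^\ell R(s)\rd s .
\]
By Lemma \ref{l2.1}(ii), $\delta/\sigma(y_j)\le(1-\ep)^{-1}\big(\Theta(y_j)-\Theta(y_j-\delta)\big)$. Divide by $\sigma(y_j)$, sum over the indices $j$ with $y_j<L$, and apply Lemma \ref{l5.2}.\eop

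We can now state the law of the free boundary.

\begin{theo}\label{th5.1}
Assume only {\bf(H)}, and suppose that spreading occurs. For every $\ep>0$ there is $C_\ep$ such that, for all large $t$,
\begin{equation}\label{5.6}
\big|\Theta(h(t))-\mu t\big|\le\ep\,\Theta(h(t))+C_\ep h(t).
\end{equation}
Consequently:

{\rm(i)} $\Theta(h(t))\asymp t$ for large $t$;

{\rm(ii)} $\liminf_{t\to\infty}h(t)/t>0$ if and only if $\Theta(\ell)=O(\ell)$;

{\rm(iii)} $h(t)=o(t)$ if and only if $\Theta(\ell)/\ell\to\infty$, and in that case
\[
\lim_{t\to\infty}\frac1t\int_{h^*+1}^{h(t)}\frac{{\rm d}\ell}{\sigma(\ell)}=\mu .
\]
\end{theo}

\pf Put $L=h(t)$. Take $\delta$ small in Lemma \ref{l5.1}. In Lemma \ref{l5.3}, take first $\ep$ small and then $K$ large. This gives (\ref{5.6}). For large $t$ we have $h(t)\lesssim t$ by Proposition \ref{p2.1}, and $h(t)\lesssim\Theta(h(t))$ because $\sigma\lesssim1$. So (\ref{5.6}) with $\ep=1/2$ gives (i). Then $t/h(t)\asymp\Theta(h(t))/h(t)$, which proves both equivalences. The limit in (iii) follows from (\ref{5.6}).\eop

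It remains to compute $\sigma$ in concrete environments. For positive periodic functions $p,q$ of $t$, put
\[
\Gamma(p,q)=\frac1{\ol q}\Big(\frac{\ol p^{\,3}}{3d}\Big)^{1/2}.
\]

\begin{theo}\label{th5.2}
Suppose that spreading occurs. All limits in $x$ below are uniform in $t$.

{\rm(i)} If {\rm(\ref{1.2})} holds with $-2<\rho<0$, and $\gamma=1-\frac32\rho$, then
\[
\gamma\mu\,\Gamma(a_\infty,b^\infty)\le\liminf_{t\to\infty}\frac{h(t)^\gamma}t\le\limsup_{t\to\infty}\frac{h(t)^\gamma}t\le\gamma\mu\,\Gamma(a^\infty,b_\infty).
\]
In particular, $h(t)\sim\big(\gamma\mu\,\Gamma(a_\infty,b_\infty)\,t\big)^{2/(2-3\rho)}$ when $a_\infty=a^\infty$ and $b_\infty=b^\infty$.

{\rm(ii)} If $a=O(x^{-2})$ and $\liminf_{x\to\infty}x^2\min_ta(t,x)>-6d$, then $h(t)\asymp t^{1/4}$. If $x^2a\to0$ and $b\to b_\infty(t)$ as $x\to\infty$, then
\[
h(t)\sim\Big(\frac{6d\mu I^3}{\ol{b_\infty}}\,t\Big)^{1/4},\qquad I=\int_0^\infty\frac{{\rm d}z}{\sqrt{1+z^3}} .
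\]

{\rm(iii)} If $a\to a_\infty(t)$ as $x\to\infty$, with $\ol{a_\infty}<0$, then $h(t)\sim\big(d/|\ol{a_\infty}|\big)^{1/2}\ln t$.
\end{theo}

\pf In (i), and in (ii) with $\rho=-2$, a large multiple of $x^\rho$ is an upper solution for $x\ge1$, because $x^{\rho-2}\le x^{2\rho}$. Hence $U_\ell\lesssim x^\rho$ for $x\ge1$.

(i) Put $V_\ell(s,y)=\ell^{-\rho}U_\ell(\ell^{-\rho}s,\,\ell-\ell^{-\rho/2}y)$. Then
\[
\partial_sV_\ell=d\,\partial_{yy}V_\ell+\ell^{-\rho}aV_\ell-bV_\ell^2,\qquad V_\ell(s,0)=0,
\]
and the mean of $\partial_yV_\ell(s,0)$ is $\ell^{-3\rho/2}\sigma(\ell)$. The period in $s$ tends to zero. Since $\ell^{-\rho/2}=o(\ell)$, the functions $V_\ell$ and $\ell^{-\rho}a$ are bounded by a fixed constant on every bounded $y$-interval when $\ell$ is large. Also, for some large $Y$, a small multiple of $\sin(\pi y/Y)$ is a lower solution on $(0,Y)$, and so lies below $V_\ell$.

By the $L^p$ estimates, every sequence $\ell\to\infty$ has a subsequence along which $V_\ell$ and $\partial_yV_\ell$ converge locally uniformly. The limit $q\not\equiv0$ is bounded and independent of $s$. Averaging the equation over a period and passing to weak-$*$ limits of the averaged coefficients, we get $q>0$ in $(0,\infty)$, $q(0)=0$ and
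\[
F_-(q):=\ol{a_\infty}\,q-\ol{b^\infty}q^2\le-dq''\le\ol{a^\infty}q-\ol{b_\infty}\,q^2=:F_+(q).
\]
Let $(0,y_1)$, $y_1\le\infty$, be the maximal interval on which $q'>0$. Then $q'\to0$ as $y\uparrow y_1$. Multiplying by $q'$ and integrating,
\[
\frac d2q'(0)^2\le\max_{z>0}\int_0^zF_+=\frac d2\,\Gamma(a^\infty,b_\infty)^2 .
\]
Where $q<q_-:=\ol{a_\infty}/\ol{b^\infty}$, the function $q$ is strictly concave. Since it stays positive on the half line, $\sup_{(0,y_1)}q\ge q_-$. Hence
\[
\frac d2q'(0)^2\ge\int_0^{q_-}F_-=\frac d2\,\Gamma(a_\infty,b^\infty)^2 .
\]
So every limit point of $\ell^{-3\rho/2}\sigma(\ell)$ lies between these two values of $\Gamma$. Now integrate $1/\sigma$ and apply Theorem \ref{th5.1}(iii).

(ii) For large $x_1$ and small $\eta$, the function $\eta(x^{-2}-\ell^{-2})$ is a lower solution on $(x_1,\ell)$ and lies below $U_\ell$ at $x=x_1$, for all large $\ell$. Thus $V_\ell(s,y)=\ell^2U_\ell(\ell^2s,\ell y)$ satisfies
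\[
\eta(y^{-2}-1)\le V_\ell\lesssim y^{-2}\qquad\mbox{for}\ x_1/\ell\le y\le1 .
\]
Together with the gradient estimate at $y=1$, this gives $\sigma(\ell)\asymp\ell^{-3}$. So $h\asymp t^{1/4}$.

Under the stronger assumptions, we see as in (i) that every limit $q$ of $V_\ell$ solves $dq''=\ol{b_\infty}\,q^2$ in $(0,1)$, with $q(1)=0$ and $q(0+)=\infty$. Therefore
\[
1=\int_0^\infty\Big(q'(1)^2+\frac{2\ol{b_\infty}}{3d}z^3\Big)^{-1/2}\rd z,\qquad\mbox{that is,}\qquad|q'(1)|=\frac{3dI^3}{2\ol{b_\infty}} .
\]
Hence $\Theta(\ell)\sim\ol{b_\infty}\,\ell^4/(6dI^3)$, and Theorem \ref{th5.1}(iii) applies.

(iii) Let $k_0=(|\ol{a_\infty}|/d)^{1/2}$ and $G(t)=\exp\int_0^t(a_\infty-\ol{a_\infty})$. Take $0<k_1<k_0<k_2$. On $(x_1,\ell)$ with $x_1$ large, $CG(t)e^{-k_1x}$ is an upper solution, and $\eta G(t)(e^{-k_2x}-e^{k_2(x-2\ell)})$ is a lower solution for small $\eta$. Comparison and Lemma \ref{l2.1}(i) give $ce^{-k_2\ell}\le\sigma(\ell)\le Ce^{-k_1\ell}$ for large $\ell$. Hence $\ln\Theta(\ell)\sim k_0\ell$, and the claim follows from Theorem \ref{th5.1}(i).\eop

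\section{Concluding remarks}

Condition (\ref{1.2}) implies that $\lambda_\infty<0$ and that (\ref{2.2}) has only one positive periodic solution \cite[Proposition 3.2 and Theorem 4.2]{W}. So Theorems \ref{th3.1} and \ref{th3.2} contain the dichotomy and the criteria of \cite[Theorems 5.3 and 5.4]{W}. Theorem \ref{th4.2} shows that neither the third alternative nor the word ``minimal'' can be removed from Theorem \ref{th3.1}.

For the species, the sign of $\lambda_\infty$ decides whether permanent settlement is possible. When $\lambda_\infty\ge0$, a population can still survive by following travelling favorable patches, provided that its front is mobile enough. When the species settles and the front is slow, the front moves on average as if the population behind it were already in its periodic state.

Two questions are not settled here. First, when $\lambda_\infty\ge0$, condition (\ref{4.1}) is necessary for $\mu^*<\infty$, but we do not have a condition on the coefficients that is both necessary and sufficient. Second, when $h(t)$ grows linearly, Theorem \ref{th5.1} gives its order but not its speed. In that regime the results of \cite{DDL,DGP,DM} and \cite[Theorem 5.5]{W} are more precise for the environments they cover.

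\end{document}
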